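\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]

\title{Rulings, the Kauffman Polynomial, and the Order of the Cusps:\\
a Short Proof of Rutherford's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rutherford's theorem that the ungraded ruling
polynomial of a Legendrian link is a coefficient of its Kauffman polynomial.
The proof puts the front in plat position and reorders its left cusps. It
applies equally to oriented rulings and the HOMFLY polynomial, and in both
cases it yields the upper bound for the Bennequin number as well.
\end{abstract}

\section{Introduction}

Bennequin \cite{B} discovered that the number $\beta(K)$ which now bears his
name is bounded above on the Legendrian links $K$ of a given topological type.
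Two of the later bounds come from the Kauffman and HOMFLY polynomials (see
\cite{Rud}, \cite{FT}):
$$\beta(K)<-\deg_aF_K,\qquad \beta(K)<-\deg_aP_K.$$
Fuchs \cite{F} conjectured that the first is sharp exactly when a front of $K$
has a ruling. Rutherford \cite{R} proved more: the coefficient of
$a^{-\beta(K)-1}$ in $F_K$ is the polynomial which counts rulings, and the same
coefficient of $P_K$ counts oriented rulings.

Rutherford observes that the two sides satisfy the same skein relations. The
hard part is to show that these relations determine an invariant. He does this
by an algorithm which simplifies the front beyond its last left cusp, using two
nested inductions and ten subcases. Ng \cite{Ng} recast that algorithm in
pictures and showed that it also proves the bounds, which \cite{R} takes as
known. Haiden \cite[Proposition 4.5]{H} gives a related reduction for graded
tangles.

The proof below needs no such algorithm, and it never creates or cancels a
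cusp. We consider plats which begin with a permutation braid, and follow one
extreme coefficient of the difference between the two sides. This coefficient
does not change when the left cusps are reordered. One choice of order absorbs
the next crossing of the plat into the permutation braid. When no crossings are
left to absorb, another choice exhibits either a curl or the standard unlink.

Besides the definitions, we use two standard facts which are stated in
Section 2: rulings are invariant under Legendrian Reidemeister moves, and a
permutation braid is determined by its permutation. The bounds on $\beta(K)$
are not assumed.

\subsection{Acknowledgement of sources}

The skein relation in Lemma 3.1(ii), its verification, and the plan of
comparing the two sides by means of it are Rutherford's. The idea of stacking
arcs in layers and changing their order by a skein relation comes from
topological skein theory; see the stacked tangles of Morton and Beltrami
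\cite{MB} and the Morton--Wassermann basis of the Birman--Wenzl algebra
\cite{MW}. The exchange of columns of a grid diagram plays a similar role in
\cite{C}. Fronts with one left cusp for each pair of a matching are also used
by An and Kim \cite{AK}, who take Rutherford's theorem as an input. The
contribution of this note is the argument in Section 3 which replaces
Rutherford's algorithm.

\section{Preliminaries and Definitions}

\subsection{Fronts and the Kauffman polynomial}

Number the strands of a front from top to bottom. As in \cite{R}, we write a
front from left to right as a word in the letters $\sigma_m$, $l_m$, $r_m$.
These denote a crossing, a left cusp and a right cusp involving strands $m$ and
$m+1$. Apart from planar isotopy through fronts, we need only the Legendrian
Reidemeister moves
\[\begin{array}{ll}
\mbox{Type 2:}& l_m\sigma_{m+1}\sigma_m=l_{m+1},\qquad
l_{m+1}\sigma_m\sigma_{m+1}=l_m,\\[2pt]
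\mbox{Type 3:}& \sigma_m\sigma_{m+1}\sigma_m=\sigma_{m+1}\sigma_m\sigma_{m+1},
\end{array}\]
together with the type 2 moves at right cusps.

A front $K$ becomes a link diagram $Top(K)$ when its cusps are rounded and the
descending strand is drawn on top at each crossing. If $K$ has $c(K)$ left
cusps and this diagram has writhe $w(K)$, then $\beta(K)=w(K)-c(K)$.

The Dubrovnik polynomial $D\in{\bf Z}[a^{\pm1},z^{\pm1}]$ is a regular isotopy
invariant of unoriented diagrams \cite{K}. It equals $1$ on a circle, is
multiplied by $a^{\pm1}$ when a curl of sign $\pm1$ is added, and satisfies
$$D_{\sigma}-D_{\sigma^{-1}}=z\,(D_{\rm hor}-D_{\rm ver}).$$
Here $\sigma$ is a crossing with the descending strand on top, $\sigma^{-1}$ is
the opposite crossing, and the last two diagrams are the horizontal and
vertical smoothings. It follows that a disjoint circle multiplies $D$ by
$\delta=1+(a-a^{-1})/z$. We write $D_K$ for $D_{Top(K)}$. The Kauffman
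polynomial is $F_K=a^{-w(K)}D_K$, and we put
$$B_K(z)=\mbox{coefficient of }a^{c(K)-1}\mbox{ in }D_K
=\mbox{coefficient of }a^{-\beta(K)-1}\mbox{ in }F_K.$$

\subsection{The ruling polynomial}

Let $\rho$ be a set of crossings of $K$, called {\sl switches}, and smooth each
of them horizontally. The set $\rho$ is a {\sl ruling} if
\begin{itemize}
\item each resulting closed curve, called an {\sl eye}, has one left cusp, one
right cusp and no self-crossings;
\item the two strands at each switch lie on different eyes, and these eyes cut
out disjoint or nested intervals on the vertical line through the switch.
\end{itemize}
The {\sl ruling polynomial} is
$$R_K(z)=\sum_{\rho}z^{\#\rho-c(K)+1}.$$
Chekanov and Pushkar \cite{ChP} showed that $R_K$ is unchanged by planar
isotopy and Legendrian Reidemeister moves.

\subsection{Plats and permutation braids}

For a word $\gamma$ in $\sigma_1,\ldots,\sigma_{2n-1}$, the {\sl plat} of
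$\gamma$ is the front
$$[\gamma]=l_1l_3\cdots l_{2n-1}\ \gamma\ r_{2n-1}\cdots r_3r_1.$$
Any front with $n$ left cusps can be brought to this form. Indeed, raise each
left cusp in turn above all other strands by type 2 moves and slide it to the
far left, and then treat the right cusps in the same way.

A word in the $\sigma_m$ is {\sl reduced} if no two of its strands cross more
than once. For $\pi\in S_{2n}$, let $T_\pi$ be a reduced word in which the
strand starting at position $i$ ends at position $\pi(i)$. Two strands cross in
$T_\pi$ exactly when $\pi$ reverses their order. By the Matsumoto--Tits theorem
\cite[Theorem 3.3.1]{BB}, any two choices of $T_\pi$ are related by planar
isotopy and type 3 moves, so we need not distinguish them. In particular:
\begin{itemize}
\item if the strands ending at $k$ and $k+1$ do not cross in $T_\pi$, then
$T_\pi\sigma_k=T_{\pi'}$ for some $\pi'$;
\item if they do cross, then $T_\pi=T_{\pi'}\sigma_k$ for some $\pi'$.
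\end{itemize}
The corresponding statements hold at the left end of $T_\pi$.

Call $\pi$ {\sl untwisted} if $\pi(2j-1)<\pi(2j)$ for all $j$. This says that
the two strands leaving any one left cusp do not cross in $T_\pi$. An untwisted
permutation is the same thing as a partition of $\{1,\ldots,2n\}$ into an
ordered list of pairs
$$A_j=\{\pi(2j-1),\pi(2j)\},\qquad j=1,\ldots,n.$$
By {\sl reordering the cusps} we mean permuting this list. For untwisted $\pi$,
with $k\in A_i$ and $k+1\in A_j$,
\begin{equation}\label{cross}
\mbox{the strands ending at $k$ and $k+1$ cross in $T_\pi$}
\iff i>j.
\end{equation}

\section{Main result}

\begin{theorem}
For every front $K$ we have $\deg_aD_K\leq c(K)-1$ and $R_K=B_K$.
\end{theorem}

Equivalently, only negative powers of $a$ occur in
$$\Delta(K)=a^{1-c(K)}D_K-R_K.$$

\begin{lemma}
The polynomial $\Delta$ has the following properties.
\begin{enumerate}
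\item[(i)] It is unchanged by planar isotopy and by moves of types 2 and 3.
\item[(ii)] $\Delta(Xl_m\sigma_{m+1}Y)-\Delta(Xl_{m+1}\sigma_mY)
=z\bigl(\Delta(Xl_mY)-\Delta(Xl_{m+1}Y)\bigr)$.
\item[(iii)] Let $K'$ be obtained from $K$ by replacing a letter $l_m$ with
$l_m\sigma_m$, or a letter $r_m$ with $\sigma_mr_m$. For $e\geq0$, the
coefficient of $a^e$ in $\Delta(K')$ is the coefficient of $a^{e+1}$ in
$\Delta(K)$.
\item[(iv)] The plat of the empty word satisfies Theorem 3.1.
\end{enumerate}
\end{lemma}

\paragraph{Proof.} (i) These moves preserve $c(K)$ and $R_K$, and change
$Top(K)$ by a regular isotopy.

(ii) The four fronts have equally many cusps. As link diagrams, the second is
obtained from the first by changing the displayed crossing, and the third and
fourth by smoothing it horizontally and vertically. So the relation holds for
$a^{1-c}D$.

For $R$, the rulings of the first two fronts which do not switch at the
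displayed crossing correspond to each other, and cancel. Those which do switch
there correspond to the rulings of $Xl_mY$ and $Xl_{m+1}Y$ respectively, with
one switch added. The added switch is always allowed, because the eye born at
the cusp differs from that of the passing strand and its two strands are still
adjacent.

(iii) The new crossing is a negative curl, so $D_{K'}=a^{-1}D_K$. The branches
of a cusp lie on the same eye, so they can neither cross nor meet at a switch,
and $R_{K'}=0$. Thus $\Delta(K')=a^{-1}(\Delta(K)+R_K)$, and $R_K$ does not
involve $a$.

(iv) This front consists of $n$ disjoint eyes. Hence $R=z^{1-n}$, while
$$a^{1-n}D=(a^{-1}\delta)^{n-1}=(z^{-1}+a^{-1}-a^{-2}z^{-1})^{n-1}.$$

\begin{lemma}
Let $\pi$ and $\pi'$ be untwisted permutations which differ by exchanging $A_j$
and $A_{j+1}$. For any word $\gamma$, the difference
$\Delta[T_\pi\gamma]-\Delta[T_{\pi'}\gamma]$ is either $0$ or of the form
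$z(\Delta[T_\lambda\gamma]-\Delta[T_\mu\gamma])$ with $\lambda,\mu\in S_{2n}$.
\end{lemma}

\paragraph{Proof.} Consider the four strands leaving cusps $j$ and $j+1$. Let
$u$ be a reduced word on these strands which puts them in the order of their
endpoints, and let $v$ be a reduced word which then takes all $2n$ strands to
their endpoints. The four strands do not cross each other in $v$, so $v$ stays
reduced when preceded by any reduced word on them. Thus $T_\pi=uv$, and
$T_{\pi'}=u'v$ with the same $v$.

Number the four strands $1,\ldots,4$. Up to interchanging $\pi$ and $\pi'$, the
words $u$ and $u'$ are as follows.
\[\begin{array}{l|l|l}
A_j\mbox{ and }A_{j+1}&u&u'\\ \hline
\mbox{nested}&\sigma_2\sigma_3&\sigma_2\sigma_1\\
\mbox{disjoint}&1&\sigma_2\sigma_1\sigma_3\sigma_2\\
\mbox{interlaced}&\sigma_2&\sigma_2\sigma_1\sigma_3
\end{array}\]
After a planar isotopy the two cusps come immediately before $u$ or $u'$, and
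form the word $p=l_1l_3=l_1l_1$. Type 2 moves give
$$p\,\sigma_2\sigma_3=l_1l_2=p\,\sigma_2\sigma_1,\qquad
p\,\sigma_2\sigma_1\sigma_3\sigma_2=l_1l_2\sigma_3\sigma_2=p,$$
so in the first two rows the difference is $0$. In the last row,
$$p\,\sigma_2\sigma_1\sigma_3=l_1\,l_2\sigma_3,\qquad
p\,\sigma_2=l_1\,l_3\sigma_2,$$
and Lemma 3.1(ii) applies. The fronts on its right-hand side contain
$l_1l_2=p\,\sigma_2\sigma_1$ and $l_1l_3=p$. They are the plats of
$\sigma_2\sigma_1v\gamma$ and $v\gamma$, and both $\sigma_2\sigma_1v$ and $v$
are reduced.

\paragraph{Proof of Theorem 3.1.} Suppose the theorem fails. By Lemma 3.1(i) it
fails for a plat, and every plat has the form $[T_\pi\gamma]$, for instance with
$\pi$ the identity. Choose such a counterexample with $\gamma$ as short as
possible, and fix $n$ and $\gamma$.

Consider the finitely many polynomials $\Delta[T_\pi\gamma]$, $\pi\in S_{2n}$.
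Let $e$ be the largest exponent of $a$ occurring in any of them, so that
$e\geq0$. Let $d$ be the least integer for which $a^ez^d$ occurs in one of
them, and put
$$f(\pi)=\mbox{coefficient of }a^ez^d\mbox{ in }\Delta[T_\pi\gamma].$$
Choose $\pi$ with $f(\pi)\neq0$.

The permutation $\pi$ is untwisted. Otherwise $T_\pi=\sigma_{2j-1}T_{\pi'}$ for
some $j$ and $\pi'$, and $f(\pi)=0$ by Lemma 3.1(iii) and the maximality of
$e$. Moreover, Lemma 3.2 and the minimality of $d$ show that exchanging
neighbouring pairs does not change $f(\pi)$. Hence {\sl we may reorder the cusps
as we please, and $f(\pi)$ remains nonzero.}

Suppose that $\gamma=\sigma_k\gamma'$. Reorder the cusps so that the pair
containing $k$ comes first. By (\ref{cross}), $T_\pi\sigma_k=T_{\pi'}$ for some
$\pi'$. Then $[T_{\pi'}\gamma']$ is a counterexample, contrary to the choice of
$\gamma$. So $\gamma$ is empty.

Suppose next that $k$ and $k+1$ lie in different pairs for some odd $k$.
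Reorder the cusps so that the pair containing $k+1$ comes first. By
(\ref{cross}), $T_\pi=T_{\pi'}\sigma_k$ for some $\pi'$. This last crossing is
between the branches of a right cusp, so $f(\pi)=0$, again by Lemma 3.1(iii)
and the maximality of $e$.

The pairs must therefore be $\{1,2\},\ldots,\{2n-1,2n\}$. Listing them in this
order makes $\pi$ the identity, and then $f(\pi)=0$ by Lemma 3.1(iv). This
contradiction proves the theorem.

\section{The HOMFLY Polynomial and Oriented Rulings}

Let $H$ be the regular isotopy invariant of oriented diagrams which has the
same value on a circle and the same curl rule as $D$, and satisfies
$H_+-H_-=zH_0$. The HOMFLY polynomial of an oriented front is
$P_K=a^{-w(K)}H_K$. Let $Q_K(z)$ be the coefficient of $a^{c(K)-1}$ in $H_K$.

A ruling is {\sl oriented} if each switch is a positive crossing, that is, if
its two strands have the same horizontal direction. Restricting the sum for
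$R_K$ to oriented rulings gives a polynomial $OR_K$. It too is invariant under
planar isotopy and Legendrian Reidemeister moves \cite{ChP}, since an
orientation is the same as a Maslov potential modulo 2.

\begin{theorem}
For every oriented front $K$ we have $\deg_aH_K\leq c(K)-1$ and $OR_K=Q_K$.
\end{theorem}

\paragraph{Proof.} Put $\Delta(K)=a^{1-c(K)}H_K-OR_K$, and carry orientations
along through all local changes of a front. Parts (i), (iii) and (iv) of
Lemma 3.1 hold as before, with $(a-a^{-1})/z$ in place of $\delta$.

In (ii), the two fronts on the left differ by a crossing change, so exactly one
of the two displayed crossings is positive. Only that one can be a switch, and
its horizontal smoothing is its oriented smoothing. Hence (ii) holds for both
$a^{1-c}H$ and $OR$, once we delete the term on the right which does not inherit
an orientation. Lemma 3.2 follows, with the same deletion.

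Now repeat the proof of Theorem 3.1, defining $e$, $d$ and $f$ by means of the
finite set of all fronts $[T_\pi\gamma]$ with all of their orientations.

\section{Corollaries}

The following consequences, including the conjecture of Fuchs, are obtained as
in \cite{R}, except that the inequalities themselves are now part of the
conclusion.

\begin{corollary}
Every Legendrian link satisfies $\beta(K)\leq-\deg_aF_K-1$, with equality if
and only if its front has a ruling. The same is true with $P_K$ in place of
$F_K$ and oriented rulings in place of rulings.
\end{corollary}

\paragraph{Proof.} We have $a^{\beta(K)+1}F_K=a^{1-c(K)}D_K$. By Theorem 3.1
this contains no positive power of $a$, and its coefficient of $a^0$ is $R_K$.
Each ruling contributes a monomial with coefficient $1$, so $R_K\neq0$ exactly
when a ruling exists. For $P_K$ use Theorem 4.1.

\begin{corollary}
A Legendrian link with a ruling has the largest Bennequin number in its
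topological type. If the bound $\beta(K)\leq-\deg_aP_K-1$ is attained, then so
is the bound $\beta(K)\leq-\deg_aF_K-1$.
\end{corollary}

\paragraph{Proof.} The polynomial $F_K$ depends only on the topological type,
and an oriented ruling is a ruling.

\end{document}
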